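\documentclass[12pt,reqno]{article}
\usepackage[a4paper,width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
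\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Local Topological Order, Spectral Gap, and Haag Duality from Reflection Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhao proved that a reflection positive frustration-free Hamiltonian on a sphere has a nondegenerate ground state exactly when local topological quantum order (LTQO) holds on a hemisphere.
We extend this criterion to infinite systems, where Haag duality enters as an additional condition.
If the interaction lives on $\Z^n$ and is reflection positive in every lattice hyperplane, then LTQO on a single cube of side $4n-1$ implies LTQO on all boxes, and it is equivalent to uniqueness of the infinite-volume zero-energy state.
Such frustration-free interactions are always gapped.
In two dimensions, uniqueness also yields the entanglement bootstrap axioms and Haag duality with bounded spread for every cone.
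For periodic interactions we derive half-space Haag duality from uniqueness without frustration-freeness, and we prove it for every periodic ground state of the Heisenberg antiferromagnet.
\end{abstract}

\section{Introduction}
The rigorous theory of topological phases starts from a few hypotheses on a lattice model.
Stability under perturbations requires a local spectral gap and local topological quantum order (LTQO) \cite{BHM10,MZ13}.
The construction of the braided category of anyons requires Haag duality for cones, at least approximately \cite{Oga22}.
These hypotheses involve all length scales, and they are usually verified by solving the model.
One would like to deduce them from a property of the individual interaction terms and a finite computation.

For commuting projectors, Ogata derived LTQO from uniqueness of the infinite-volume frustration-free ground state, under an extendability assumption \cite{Oga23}.
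For general frustration-free interactions, uniqueness is equivalent to an asymptotic form of LTQO \cite{OPS25}.
Liu and Zhao \cite{LZ25} brought \emph{reflection positivity} (RP) to this problem.
Their main result \cite[Theorem 4.8]{LZ25} concerns an RP frustration-free Hamiltonian on a finite lattice in a sphere: its ground state is nondegenerate if and only if LTQO holds on a hemisphere.
They also asked when Haag duality follows from factoriality of the boundary algebra.

Our first result removes the finiteness assumption.
Below, a zero-energy state is one that minimizes every term of the interaction.

\begin{thmalpha}[Theorem \ref{thm:A}]\label{A}
For an RP frustration-free interaction on a finite or countable set $\Gamma=\Gamma_-\sqcup\Gamma_+$, the following are equivalent:
\begin{enumerate}
\item There is exactly one zero-energy state;
\item LTQO holds on $\Gamma_+$, and every zero-energy state satisfies Haag duality for $\Gamma_+$;
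\item LTQO holds on $\Gamma_+$, and the boundary algebra is dense in the support corner of the von Neumann algebra of $\Gamma_+$.
\end{enumerate}
For finite $\Gamma$, the second clauses of (2) and (3) may be omitted.
\end{thmalpha}

The finite case is the theorem of Liu and Zhao.
In infinite volume the second clauses are needed, even when the boundary algebra is a factor (Section \ref{sec:ladder}).

The criterion of \cite{LZ25} requires a separate sphere for each disk, so it takes infinitely many nondegeneracy statements to obtain the LTQO used in stability theory.
When RP holds in all lattice hyperplanes, as in the setting of chessboard estimates \cite{FILS78}, one statement suffices.
We call such interactions \emph{fully RP}.
Their terms need not commute.

\begin{thmalpha}[Theorem \ref{thm:B}]\label{B}
For a fully RP frustration-free interaction on $\Z^n$, the following are equivalent:
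\begin{enumerate}
\item LTQO holds on one region that contains a cube of side $4n-1$;
\item LTQO holds on every box;
\item There is exactly one zero-energy state on $\Z^n$.
\end{enumerate}
\end{thmalpha}

The local gap holds with no further assumption.

\begin{thmalpha}[Theorem \ref{thm:C}]\label{C}
For a fully RP frustration-free interaction on $\Z^n$, let $\gamma$ be the spectral gap on a cube of side $3$.
The gap is at least $3^{-n}\gamma$ on every box with sides at least $3$, and in the GNS representation of every zero-energy state.
\end{thmalpha}

Haag duality can fail in gapped ground states \cite{WW26}.
It was proved for a large class of commuting projector models in \cite{OPR25}.
Naaijkens, Penneys and Wallick \cite{NPW26} derived it from the LTO axioms of \cite{JNPW25}, a faithfulness assumption, and a new axiom, which in turn follows from an RP axiom on the boundary algebras.
They suggested the problem of proving Haag duality in the setting of \cite{LZ25} itself.
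Theorem \ref{A} does so for half-spaces, and the next theorem does so for cones.

\begin{thmalpha}[Theorems \ref{thm:A1} and \ref{thm:D}]\label{D}
Let $n=2$ and assume the conditions of Theorem \ref{B}.
Then the zero-energy state satisfies the entanglement bootstrap axioms A0 and A1 of \cite{SKK20} on rectangles.
It satisfies Haag duality for quadrants, and Haag duality with uniformly bounded spread for all cones.
\end{thmalpha}

The new step here is the derivation of A1.
The passage from entropy identities to Haag duality is due to Liu and van Luijk \cite{LvL26} and Kato and Ogata \cite{KO26}.
Other locally testable conditions for topological order, and their relation to LTQO for commuting Hamiltonians, are studied in \cite{KKR26}.

Finally, we drop frustration-freeness.
Ground states are now understood in the usual $C^*$-algebraic sense, and no gap is assumed.

\begin{thmalpha}[Theorem \ref{thm:E} and Corollary \ref{cor:heis}]\label{E}
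If a periodic finite-range RP interaction on $\Z^n$ has a unique ground state, then this state satisfies Haag duality for the half-space $\Gamma_+$.
The same duality holds in every periodic ground state of the Heisenberg antiferromagnet and of the transverse-field Ising model, in every dimension.
\end{thmalpha}

The mechanism behind these results is that the canonical purification \cite{Wor72} of one half of a ground state is again a ground state.
In finite volume this idea goes back to Kennedy, Lieb and Shastry \cite{KLS88} and Lieb \cite{Lie89}.
Sopenko \cite{Sop25} used canonical purifications of half-plane states to study invertible phases.

Theorems \ref{A} and \ref{E} use one reflection, whereas Theorems \ref{B}--\ref{D} use $n$ orthogonal families of reflections.
In particular, we do not settle the questions about the gap and LTQO raised for the anisotropic models of \cite{LZ26}.
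Nor do we derive the boundary axioms of \cite{JNPW25} in their exact form.

Section \ref{sec:RP} fixes notation and recalls canonical purification.
Section \ref{sec:GS} proves Theorem \ref{A}, and Section \ref{sec:cube} proves Theorems \ref{B} and \ref{C}.
Cones are treated in Section \ref{sec:cones} and frustrated interactions in Section \ref{sec:frus}.
Section \ref{sec:ex} contains examples.

\section{Reflection positivity and canonical purification}\label{sec:RP}
In this section, we describe the setting, which is that of \cite{LZ25} with infinite lattices allowed.

Let $\Gamma=\Gamma_-\sqcup\Gamma_+$ be finite or countable, and let $\theta$ be an involution exchanging the two halves.
Each site $v$ carries $\cH_v=\mathbb{C}^d$.
For $\Lambda\subseteq\Gamma$, let $\fA_\Lambda$ be the $C^*$-algebra of observables in $\Lambda$, and put $\Lambda_\pm=\Lambda\cap\Gamma_\pm$.
We write $\fA=\fA_\Gamma$ and $\fA_\pm=\fA_{\Gamma_\pm}$, and $\omega_+$ for the restriction of a state $\omega$ to $\fA_+$.
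Antiunitaries $\wh\theta_v:\cH_v\to\cH_{\theta v}$ with $\wh\theta_{\theta v}=\wh\theta_v^{-1}$ induce an antilinear involutive $*$-automorphism $\Theta$ of $\fA$.

For finite $Y\subseteq\Gamma_+$, the map $\wh\theta\eta\otimes\xi\mapsto|\xi\rangle\langle\eta|$ identifies $\cH_{\theta Y}\otimes\cH_Y$ with $\fA_Y$, equipped with the Hilbert--Schmidt inner product.
The operator $\Theta(b)a$ then acts by $x\mapsto axb^\dagger$.

\begin{definition}
An operator $h$ on $\cH_{\theta Y}\otimes\cH_Y$ is \emph{of RP form} if it is given as a finite sum
\begin{equation}\label{eq:form}
h=\Theta(K)+K-\sum_j\Theta(O_j)O_j
\end{equation}
with self-adjoint $K,O_j\in\fA_Y$.
We denote by $\cA(h)$ the unital algebra generated by $K$ and the $O_j$.
A term $\varPhi(X)$ of an interaction is \emph{crossing} if it is nonzero and $X$ meets both halves.
The interaction is \emph{RP} if $\Theta(\varPhi(X))=\varPhi(\theta X)$ for all $X$, and every crossing term has $\theta X=X$ and is of RP form.
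\end{definition}

This covers \cite[Definition 4.1]{LZ25}, since a pair $O,O^\dagger$ can be replaced by $\sqrt2\,\mathrm{Re}\,O$ and $\sqrt2\,\mathrm{Im}\,O$.

Put $H_\Lambda=\sum_{X\subseteq\Lambda}\varPhi(X)$ for finite $\Lambda$.
In Sections \ref{sec:GS}--\ref{sec:cones}, $\varPhi$ is frustration-free.
After adding constants, this means that $\varPhi(X)\ge0$ and that the projection $\Pi(\Lambda)$ onto $\ker H_\Lambda$ is never zero.
Let $\cG$ be the set of \emph{zero-energy states}, that is, states of $\fA$ that vanish on every term.
It is convex, nonempty by compactness, and invariant under $\omega\mapsto\overline{\omega\circ\Theta}$.

\begin{definition}
\emph{LTQO holds on} $R\subseteq\Gamma$ if all states that vanish on the terms meeting $R$ have the same restriction to $\fA_R$.
A state with GNS representation $\pi$ satisfies \emph{Haag duality for} $A\subseteq\Gamma$ if $\cM(A^c)'=\cM(A)$, where $\cM(A)=\pi(\fA_A)''$.
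\end{definition}

For a disk $R$, this is the LTQO condition of \cite[Section 4.2]{LZ25}.

Let $\varphi$ be a positive functional on $\fA_+$, and let $M=\pi_\varphi(\fA_+)''$.
We represent $M$ in its standard form $(M,\mathcal K,J,\cP)$ \cite{Haa75} and omit $\pi_\varphi$ from the notation.
Thus $JMJ=M'$, the conjugation $J$ fixes the self-dual cone $\cP$ pointwise, and $xJxJ\cP\subseteq\cP$ for $x\in M$.
Every normal positive functional $\psi$ on $M$ has a unique vector representative $\xi_\psi\in\cP$, and
\begin{equation}\label{eq:PS}
\|\xi_\psi-\xi_{\psi'}\|^2\le\|\psi-\psi'\|.
\end{equation}
Write $\xi=\xi_\varphi$.
The support $p\in M$ of $\varphi$ is the projection onto $\overline{M'\xi}$.
The vector $\xi$ is cyclic and separating for $pMp$ on $pJpJ\mathcal K$, and we denote its modular operator by $\Delta$.

\begin{definition}
The \emph{canonical purification} of $\varphi$ is the positive functional on $\fA$ given by
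\begin{equation}
\wh\varphi(\Theta(b)a)=\langle\xi,JbJa\,\xi\rangle=\langle\Delta^{1/4}pbp\,\xi,\Delta^{1/4}pap\,\xi\rangle,\qquad a,b\in\fA_+.
\end{equation}
\end{definition}

It restricts to $\varphi$ on $\fA_+$ and to $\overline{\varphi\circ\Theta}$ on $\fA_-$.
Since $p$ has central support $1$, the vector $\xi$ is cyclic for $M\vee M'$.
Hence $\Theta(b)a\mapsto JbJa$ is the GNS representation, and \emph{$\wh\varphi$ satisfies Haag duality for $\Gamma_+$}.
If $\psi$ is normal on $M$, then $\wh\psi$ is the vector functional of $\xi_\psi$ in this representation.
For finite $\Gamma$, the vector $\xi$ is the square root of the density matrix of $\varphi$.

\section{Ground states in arbitrary volume}\label{sec:GS}
In this section, we show that canonical purification preserves zero energy term by term, and we deduce Theorem \ref{A}.

\subsection{The kernel of an operator of RP form}
The first lemma is a version of \cite[Theorem 3.18]{LZ25}.
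We include a short proof by the method of \cite{KLS88,Lie89}.

\begin{lemma}\label{lem:kernel}
Let $h\ge0$ be of RP form, with kernel projection $\Pi$.
Write $\cH_Y=\bigoplus_\alpha V_\alpha\otimes W_\alpha$ so that $\cA=\cA(h)=\bigoplus_\alpha\cB(V_\alpha)\otimes1$.
There is $\Xi=\bigoplus_\alpha\xi_\alpha\otimes1\in\cA$, with each $\xi_\alpha$ zero or positive definite, such that
\begin{equation}
\ker h=\Xi\cA'=\bigoplus_\alpha\xi_\alpha\otimes\cB(W_\alpha).
\end{equation}
For every $o\in\cA$ there is $o^\flat\in\Theta(\cA)$ with
\begin{equation}\label{eq:mirror}
o\Pi=o^\flat\Pi,
\end{equation}
and the same holds with $\cA$ and $\Theta(\cA)$ exchanged.
\end{lemma}
\begin{proof}
We have $h(x)=Kx+xK-\sum_jO_jxO_j$.
Thus $h=\bigoplus h_{\alpha\beta}\otimes\mathrm{id}$, where $h_{\alpha\beta}\ge0$ acts on $\mathrm{Hom}(V_\beta,V_\alpha)$ by the same formula.

Let $y\in\ker h_{\beta\beta}$ be positive and nonzero, and let $v\in\ker y$.
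From $0=\langle v,h(y)v\rangle=-\sum_j\|y^{1/2}O_jv\|^2$ we get $O_jv\in\ker y$.
Then $0=h(y)v=yKv$.
So $\ker y$ is $\cA$-invariant, and $y$ is invertible.

Now let $x\in\ker h_{\alpha\beta}$ be nonzero, with polar decomposition $x=u|x|$.
Expanding the traces gives
\begin{equation}
2\langle x,h(x)\rangle=\langle|x|,h(|x|)\rangle+\langle|x^\dagger|,h(|x^\dagger|)\rangle+\sum_j\big\||x|^{1/2}(O_j-u^\dagger O_ju)|x|^{1/2}\big\|_2^2 .
\end{equation}
All terms on the right therefore vanish.
So $|x|$ and $|x^\dagger|$ are invertible, $u$ is unitary, and $u^\dagger O_ju=O_j$.
Moreover, $0=u^\dagger h(x)-h(|x|)=(u^\dagger Ku-K)|x|$.
By Schur's lemma, $\alpha=\beta$ and $u$ is a scalar.
A complex space of matrices whose nonzero elements are all invertible has dimension at most one.
This determines $\ker h$.

The support of $\Xi$ is central in $\cA$; let $\Xi^{-1}$ be the inverse on this support.
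For $w\in\cA'$ we have $o\,\Xi w=\Xi w\,\Xi^{-1}o\,\Xi$, so $o^\flat=\Theta(\Xi o^\dagger\Xi^{-1})$ satisfies \eqref{eq:mirror}.
The last assertion follows from $\Theta(\Pi)=\Pi$.
\end{proof}

\begin{proposition}\label{prop:reflect}
Let $\omega$ be a state of $\fA$, and let $X$ meet $\Gamma_+$.
If $\omega$ vanishes on $\varPhi(X)$, then $\wh{\omega_+}$ vanishes on $\varPhi(X)$ and on $\varPhi(\theta X)$.
\end{proposition}
\begin{proof}
This is clear for $X\subseteq\Gamma_+$.
For a crossing term $h=\varPhi(X)$, use Lemma \ref{lem:kernel} with $Y=X_+$, and let $s$ be the support of $\Xi$.
Put $\varphi=\omega_+$ and $\psi=\varphi(\Xi^{-1}\,\cdot\,\Xi^{-1})$.
For $a\in\fA_Y$ and $w,w'\in\cA'$,
\begin{equation}
\langle\Xi w,\Xi^{-1}a\Xi^{-1}\,\Xi w'\rangle=\Tr(a\,sw'w^\dagger).
\end{equation}
Hence $\Pi\Xi^{-1}a\Xi^{-1}\Pi$ is unchanged when $a$ is conjugated by a unitary $u\in\cA$.
This extends to all $a\in\fA_+=\fA_Y\otimes\fA_{\Gamma_+\setminus Y}$.
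Since $\omega(\Pi)=1$, the functional $\psi$ is invariant under these conjugations.

Uniqueness of $\xi_\psi$ now gives $uJuJ\xi_\psi=\xi_\psi$.
Therefore $JoJ\xi_\psi=o^\dagger\xi_\psi$ for all $o\in\cA$.
In particular, $\Xi\xi_\psi=\Xi^{1/2}J\Xi^{1/2}J\xi_\psi$ lies in $\cP$.
It represents $\varphi(s\cdot s)=\varphi$, so it equals $\xi$.
Consequently,
\begin{equation*}
h\xi=\Big(\Xi K+K\Xi-\sum_jO_j\Xi O_j\Big)\xi_\psi=0.\qedhere
\end{equation*}
\end{proof}

\subsection{Uniqueness, local indistinguishability, and Haag duality}
Let $\fB\subseteq\fA_+$ be the unital $*$-algebra generated by the algebras $\cA_X=\cA(\varPhi(X))$ of all crossing terms.
Its compression $p\fB p$ is the half-space counterpart of the boundary algebras in \cite[Section 5.3]{LZ25}.

\begin{theorem}\label{thm:A}
For an RP frustration-free interaction, the following are equivalent:
\begin{enumerate}
\item $\cG$ consists of one state;
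\item LTQO holds on $\Gamma_+$, and every state in $\cG$ satisfies Haag duality for $\Gamma_+$;
\item LTQO holds on $\Gamma_+$, and $p\fB p$ is $\sigma$-weakly dense in $pMp$, where $M$ and $p$ belong to the common restriction $\varphi$.
\end{enumerate}
In that case $\cG=\{\wh\varphi\}$.
If $\Gamma$ is finite, LTQO on $\Gamma_+$ alone implies (1).
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$:
Let $\cG=\{\omega\}$, and let $\nu$ vanish on the terms meeting $\Gamma_+$.
By Proposition \ref{prop:reflect}, $\wh{\nu_+}=\omega$.
Thus $\nu_+=\omega_+$.
Taking $\nu=\omega$ shows that $\omega$ is a canonical purification, so it satisfies Haag duality.

$(2)\Rightarrow(1)$:
Let $\omega\in\cG$ have GNS vector $\Omega$, and let $e\in\pi(\fA)'$ be a nonzero projection.
Haag duality gives $e\in\cM(\Gamma_+)$.
The vector $e\Omega/\|e\Omega\|$ defines a state in $\cG$, so by LTQO it gives the same expectations as $\Omega$ on $\cM(\Gamma_+)$.
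Evaluating at $e$ yields $e\Omega=\Omega$, and hence $e=1$.
Every element of the convex set $\cG$ is therefore pure, so $\cG$ is a point.

$(1)\Rightarrow(3)$:
We know that LTQO holds and that $\cG=\{\wh\varphi\}$.
For $o\in\cA_X$, Equation \eqref{eq:mirror} gives $o\xi\in J\cA_XJ\xi\subseteq M'\xi$.
So $\cA_X$ commutes with $p$, and $\Delta^{1/2}o\xi=Jo^\dagger\xi\in\cA_X\xi$.
The finite-dimensional space $\cA_X\xi$ is thus invariant under $\Delta^{it}$.
It follows that the modular group of $pMp$ preserves $\fB''p$.
By Takesaki's theorem \cite{Tak72}, there is a normal $\varphi$-preserving conditional expectation $E:pMp\to\fB''p$.
The state
\begin{equation}
\Theta(b)a\longmapsto\langle\xi,JbJ\,E(pap)\xi\rangle
\end{equation}
agrees with $\wh\varphi$ on $\fA_+$ and on $\fA_-\otimes\fB$, hence on every term.
It lies in $\cG$, so it equals $\wh\varphi$.
Since $M'\xi$ is dense in $p\mathcal K$, we get $E(pap)\xi=pap\,\xi$, and $E$ is the identity.

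$(3)\Rightarrow(1)$:
By LTQO and reflection symmetry, all states in $\cG$ agree on $\fA_-$.
If $\omega\in\cG$ and $o_i\in\cA_{X_i}$, then $o_1\cdots o_k\Omega=o_k^\flat\cdots o_1^\flat\Omega$.
So all states in $\cG$ agree on $\fA_-\otimes\fB$.
For $b\ge0$, the functional $a\mapsto\omega(\Theta(b)a)$ is dominated by $\|b\|\varphi$.
It is therefore normal on $M$ and depends only on $pap$.
By density it is determined by its values on $\fB$.

Finally, let $\Gamma$ be finite and assume LTQO on $\Gamma_+$.
With $\Pi=\Pi(\Gamma)$, polarization gives $\Pi a\Pi=\varphi(a)\Pi$ for $a\in\fA_+$.
Two unit vectors $\eta,\eta'\in\ker H_\Gamma$ have the same restriction to $\fA_-$, so $\eta'=u\eta$ for a unitary $u\in\fA_+$.
Then $\eta'=\Pi u\Pi\eta=\varphi(u)\eta$.
\end{proof}

\section{Local topological order and spectral gap from one cube}\label{sec:cube}
In this section, we combine reflections in different hyperplanes of $\Gamma=\Z^n$.

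\begin{definition}
An interaction on $\Z^n$ is \emph{fully RP} if it is RP for the reflection in every hyperplane $\{x_i=m+\frac12\}$, $m\in\Z$.
The antiunitaries may depend on the hyperplane.
\end{definition}

Either side of a hyperplane can serve as $\Gamma_+$.
A nonempty finite set cannot be symmetric in two parallel hyperplanes, so every term is supported in a cube of side $2$.
Here the sides of a box are measured in numbers of sites.
A reflection sends an interval with $k$ sites and left endpoint $a$ to one with left endpoint $2m+2-k-a$.
Hence any two cubes of the same odd side are related by a product of reflections, which is a linear or antilinear symmetry of $\varPhi$.

For a box $R$, let $\wt R$ be the box enlarged by one site in each of the $2n$ directions.
A \emph{face} of a box is one of its $2n$ outermost layers.

\subsection{A finite-size criterion}
Call a finite set $Y$ \emph{rigid} if all states in $\cG$ agree on $\fA_Y$.
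Subsets of rigid sets are rigid.
The next lemma is an extendability statement of the type TQO-2 in \cite{BHM10}; see \cite{NPW26} for another link between RP and the conditions of that paper.

\begin{lemma}\label{lem:extend}
If a state vanishes on the terms meeting a box $R$, then its restriction to $\fA_R$ extends to a state in $\cG$.
In particular, LTQO holds on $R$ if and only if $R$ is rigid.
\end{lemma}
\begin{proof}
Let $\omega$ be such a state, and choose a hyperplane bordering $R$, with $R\subseteq\Gamma_+$.
By Proposition \ref{prop:reflect}, $\wh{\omega_+}$ vanishes on the terms meeting the box $R\cup\theta R$.
It agrees with $\omega$ on $R$.
Repeat this, cycling through the $2n$ directions.
The boxes exhaust $\Z^n$, and a weak$^*$ limit point of the states is the required extension.
\end{proof}

We now move observables across a hyperplane into a single layer.

\begin{lemma}\label{lem:fold}
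Let $C\subseteq\Gamma_+$ be a box bordering the hyperplane, and suppose that $C\cup\theta C$ is rigid.
Let $\Lambda$ be the enlargement of $C\cup\theta C$, and let $L=\wt C\cap\Gamma_-$.
Let $H_0$ be the sum of the crossing terms in $\Lambda$, and put $\cA=\cA(H_0)\subseteq\fA_{\theta L}$.
There is a linear map $\beta:\fA_C\to\cA$ such that every state $\nu$ with $\nu(H_\Lambda)=0$ satisfies
\begin{equation}\label{eq:fold}
\nu(ab)=\nu(a\beta(b))=\nu(a\beta(b)^\flat),\qquad a\in\fA_-,\ b\in\fA_C .
\end{equation}
In particular, if $L\subseteq Y\subseteq\Gamma_-$ and $Y$ is rigid, then $Y\cup C$ is rigid.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:kernel} to $H_0$, regarded as an operator on $\cH_\Lambda$.
A vector $x\in\fA_{\Lambda_+}$ is annihilated by $H_{\Lambda_+}$ and $H_{\Lambda_-}$ exactly when the ranges of $x$ and $x^\dagger$ lie in $\ker H_{\Lambda_+}$.
Put $U_\alpha=\{w:V_\alpha\otimes w\subseteq\ker H_{\Lambda_+}\}$ if $\xi_\alpha\ne0$, and $U_\alpha=0$ otherwise.
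Then
\begin{equation}
\ker H_\Lambda=\bigoplus_\alpha\xi_\alpha\otimes\cB(U_\alpha).
\end{equation}
Let $P\in\cA'\cap\fA_{\Lambda_+}$ be the projection onto $\bigoplus_\alpha V_\alpha\otimes U_\alpha$.
For unitaries $u$ in $P\cA'P$, the vectors $u\Xi$ lie in $\ker H_\Lambda$ and have the same norm.

Let $b\in\fA_C$ be self-adjoint, and put $y=\Xi^{1/2}PbP\,\Xi^{1/2}$.
By Lemma \ref{lem:extend}, the expectation
\begin{equation}
\langle u\Xi,\Theta(b)b\,(u\Xi)\rangle=\Tr(u^\dagger yuy)
\end{equation}
does not depend on $u$.
So it equals $\Tr(y^2)$, which means that $\|u^\dagger yu-y\|_2=0$.
As $\Xi$ is invertible on the range of $P$, the operator $PbP$ commutes with $P\cA'P$.
Thus $PbP=\beta(b)P$ for some $\beta(b)\in\cA$, which can be chosen linearly in $b$.

If $\nu(H_\Lambda)=0$, then $\nu(P)=1$.
Since $P$ commutes with $a$, we get $\nu(ab)=\nu(aPbP)=\nu(a\beta(b))$.
The second equality in \eqref{eq:fold} is \eqref{eq:mirror}.
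The last claim holds because $\beta(b)^\flat\in\fA_L$.
\end{proof}

\begin{theorem}\label{thm:B}
For a fully RP frustration-free interaction on $\Z^n$, the following are equivalent:
\begin{enumerate}
\item LTQO holds on some region containing a cube of side $4n-1$;
\item LTQO holds on every box;
\item $\cG$ consists of one state $\omega$.
\end{enumerate}
In that case $\Pi(\wt R)a\Pi(\wt R)=\omega(a)\Pi(\wt R)$ for every box $R$ and every $a\in\fA_R$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:extend} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial.
The final formula follows from (2) by polarization.

Assume (1).
Then one cube of the odd side $4n-1$ is rigid, hence all of them are, and so are all cubes of side $4n-2$.
Say that $(k_1,\dots,k_n)$ is rigid if all boxes with these sides are.
We claim that, for $m\ge1$ and $k_2,\dots,k_n\ge3$,
\begin{equation}\label{eq:double}
(2m,k_2,\dots,k_n)\text{ rigid}\quad\Longrightarrow\quad(4m,k_2-2,\dots,k_n-2)\text{ rigid}.
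\end{equation}
Choose coordinates so that the second box is $[1,4m]\times Q$.
The set $Y=[m+1,3m]\times\wt Q$ is rigid.
Let $C=[3m+1,4m]\times Q$.
Its double $[2m+1,4m]\times Q$ is rigid, and $L=\{3m\}\times\wt Q$ lies in $Y$.
By Lemma \ref{lem:fold}, $Y\cup C$ is rigid.
Applying the lemma once more, we can attach $[1,m]\times Q$ at the other end.
This proves \eqref{eq:double}.

Suppose that all cubes of an even side $N\ge4n-2$ are rigid.
Apply \eqref{eq:double} in the directions $1,\dots,n$ in turn.
All sides stay even, and each is at least $4$ when it is shortened.
The $i$-th side ends as
\begin{equation}
2\big(N-2(i-1)\big)-2(n-i)\ge2N-4(n-1)\ge N+2 .
\end{equation}
By induction every cube is rigid, which is (3).
\end{proof}

\begin{remark}
By the finite case of Theorem \ref{thm:A}, condition (1) holds if a region containing such a cube, with the terms meeting it, is a hemisphere of one RP frustration-free sphere with a nondegenerate ground state.
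\end{remark}

\subsection{The spectral gap}
Equation \eqref{eq:mirror} forces neighboring layers of the Hamiltonian to commute on the subspace that supports the ground states.

\begin{lemma}\label{lem:union}
Let $Q\subseteq\Z^{n-1}$ be a box, and write $\Pi_{[a,b]}=\Pi([a,b]\times Q)$.
For $N\ge3$,
\begin{equation}\label{eq:union}
1-\Pi_{[1,N]}\le\sum_{k=2}^{N-1}\big(1-\Pi_{[k-1,k+1]}\big).
\end{equation}
\end{lemma}
\begin{proof}
The operator $h_k=H_{[k,k+1]\times Q}$ is of RP form, with the terms inside layer $k+1$ absorbed into $K$.
Let $\cA_{k+1}=\cA(h_k)$, acting on layer $k+1$, and let $\cB_k$ be its mirror image on layer $k$.
Then $\Pi_{[k,k+1]}\in\cB_k\otimes\cA_{k+1}$.

Fix $2\le k\le N-1$ and put $G=\Pi_{[k-1,k+1]}$.
Let $e_k$ be the range projection of the partial trace of $G$ over the layers $k\pm1$.
Then $G\le e_k$, and an operator $x$ on layer $k$ satisfies $xe_k=0$ if and only if $xG=0$.
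For $a\in\cA_k$ and $b\in\cB_k$, Equation \eqref{eq:mirror} gives $aG=a^\flat G$ and $bG=b^\flat G$, with $a^\flat$ on layer $k-1$ and $b^\flat$ on layer $k+1$.
Therefore
\begin{equation}
(1-e_k)aG=0=(1-e_k)bG,\qquad abG=a^\flat b^\flat G=baG .
\end{equation}
So $e_k$ commutes with $\cA_k$ and $\cB_k$, and $[a,b]e_k=0$.

The projection $e=\prod_ke_k$ thus commutes with every $\Pi_{[k,k+1]}$, and hence with both sides of \eqref{eq:union}.
On the range of $e$ the projections $\Pi_{[k,k+1]}$ commute with each other, and \eqref{eq:union} is the union bound.
On the kernel of $e$, the right side is at least $\sum_k(1-e_k)\ge1$.
\end{proof}

\begin{theorem}\label{thm:C}
Let $\varPhi\ne0$ be fully RP and frustration-free, and let $\gamma$ be the smallest nonzero eigenvalue of the Hamiltonian of a cube of side $3$.
For every box $R$ with sides at least $3$,
\begin{equation}\label{eq:gap}
H_R\ge3^{-n}\gamma\,(1-\Pi(R)).
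\end{equation}
For every $\omega\in\cG$, the GNS Hamiltonian $H_\omega$ has no spectrum in $(0,3^{-n}\gamma)$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:union} in each direction in turn.
With $C$ ranging over the cubes of side $3$ in $R$, we obtain
\begin{equation}
1-\Pi(R)\le\sum_C(1-\Pi(C))\le\gamma^{-1}\sum_CH_C\le3^n\gamma^{-1}H_R .
\end{equation}
The interaction is bounded and has finite range, so the vectors $a\Omega$ with $a$ local form a core for $H_\omega$.
On them, $H_\omega a\Omega=H_Ra\Omega$ for large $R$.
Let $\Pi_\infty$ be the strong limit of the decreasing projections $\Pi(R)$.
Then $\Pi_\infty H_\omega=0$ on the core, and \eqref{eq:gap} gives $H_\omega\ge3^{-n}\gamma(1-\Pi_\infty)$.
\end{proof}

\section{Entanglement bootstrap and Haag duality for cones}\label{sec:cones}
In this section, $n=2$ and the conditions of Theorem \ref{thm:B} hold.
We obtain an entropy identity along straight lines, and then carry it around corners.

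Entropies refer to the unique state $\omega\in\cG$.
We write $S(C|B)$ for conditional entropy and $I(\cdot:\cdot|\cdot)$ for conditional mutual information.
For disjoint finite sets, put
\begin{equation}
\delta(B,C,D)=S(C|B)+S(C|D).
\end{equation}
By strong subadditivity, $\delta$ is nonnegative and does not increase when $B$ or $D$ grows.
If $E$ purifies $B\cup C\cup D$, then $\delta(B,C,D)=I(C:E|B)$.
Deforming regions by means of these facts is the basic technique of \cite{SKK20}.

\subsection{The axioms A0 and A1}
\begin{lemma}\label{lem:flat}
If $C$ is a box and $L$ is a face of $\wt C$, then $\delta\big(L,C,\wt C\setminus(L\cup C)\big)=0$.
\end{lemma}
\begin{proof}
Use the notation of Lemma \ref{lem:fold}, so that $\Lambda_+=\wt C\setminus L$.
Let $\nu$ be the canonical purification of $\omega|_{\Lambda_+}$ in the finite system $\Lambda$.
It is pure, and $\nu(H_\Lambda)=0$ by Proposition \ref{prop:reflect}.
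By uniqueness $\omega$ is reflection symmetric, so $\nu$ agrees with $\omega$ on $\Lambda_+$ and on $\Lambda_-$.
By \eqref{eq:fold}, they also agree on $\Lambda_-\cup C$.
Hence $\delta(\Lambda_-,C,\Lambda_+\setminus C)$ can be computed in the pure state $\nu$, where it vanishes.

It remains to show that $S(C|\Lambda_-)=S(C|L)$.
Apply Lemma \ref{lem:kernel} to $H_0$ on $\cH_L\otimes\cH_{\theta L}$, and write $\cH_L=\bigoplus_\alpha\overline V_\alpha\otimes\overline W_\alpha$.
Then $\ker H_0=\bigoplus_\alpha\xi_\alpha\otimes\overline W_\alpha\otimes W_\alpha$ with $\xi_\alpha\in\overline V_\alpha\otimes V_\alpha$.
So the restriction of $\omega$ to $\fA_{\Lambda_-}\otimes\cA$ has the form $\bigoplus_\alpha|\xi_\alpha\rangle\langle\xi_\alpha|\otimes\sigma_\alpha$, with $\sigma_\alpha\ge0$ on $\overline W_\alpha\otimes\cH_{\Lambda_-\setminus L}$.
By the first equality in \eqref{eq:fold}, the density matrix on $\Lambda_-\cup C$ is $\bigoplus_\alpha\tau_\alpha\otimes\sigma_\alpha$, with $\tau_\alpha$ acting on $\cH_C\otimes\overline V_\alpha$.
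A state of this form has $I(C:\Lambda_-\setminus L\,|\,L)=0$.
\end{proof}

For a finite set $W$ and $A\subseteq W$, put $f(A)=S(A)-S(W\setminus A)$.
If $C\subseteq W\setminus A$, then $f(A\cup C)-f(A)=\delta(A,C,W\setminus(A\cup C))$.
Thus $f$ is increasing, and Lemma \ref{lem:flat} gives the following rule.
\begin{itemize}
\item[$(*)$] Let $T$ be a box with $\wt T\subseteq W$.
If $A\cap(\wt T\setminus T)$ is a face of $\wt T$, or the complement of a face in $\wt T\setminus T$, then $f(A\cup T)=f(A\setminus T)$.
\end{itemize}

For a box $C$, let $F_j$ be the ring of sites at $\ell^\infty$-distance $j$ from $C$, and let $F=F_1\cup\dots\cup F_4$.
A line that passes between two rows or two columns of $C$ crosses the annulus $F$ in two segments.
We call each of them a \emph{cut}.
Any two distinct cuts divide $F$ into two \emph{sectors}.

\begin{theorem}\label{thm:A1}
For every box $C$ and every division of $F$ into two sectors $B$ and $D$,
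\begin{equation}
\text{\rm(A0)}\quad S(C)+S(C|F)=0,\qquad\qquad\text{\rm(A1)}\quad S(C|B)+S(C|D)=0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $W=C\cup F$.
By the last formula of Theorem \ref{thm:B}, $C$ is uncorrelated with a purifier of $W$.
This is A0.

For A1, let $c_1,c_2$ be the cuts, and let $c_1^*$ be the other cut on the line of $c_1$.
We first move the crossing point on $F_2$ from $c_2$ to $c_1^*$.
If $c_2=c_1^*$, put $T=\emptyset$.
Otherwise, name the sectors so that $c_1^*$ lies in $D$.
The arc of $F_2\cap D$ from $c_2$ to $c_1^*$ consists of at most three straight pieces.
Assign each corner site to the earlier piece, and prolong that piece by one site beyond the corner.
Call the resulting boxes $T_1,\dots,T_s$, and let $T$ be their union.

For example, let $C=[1,a]\times[1,b]$.
Suppose that $c_1$ is on the right side at height $y-\frac12$, and $c_2$ is on the top side at abscissa $x+\frac12$.
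Then $T_1=[-2,x]\times\{b+2\}$ and $T_2=\{-1\}\times[y,b+1]$.

In all cases $\wt T_i\subseteq F$, and $\wt T_i$ meets $B\cup T_1\cup\dots\cup T_{i-1}$ exactly in one face.
For $i=1$, this face consists of three sites of $B$ next to $c_2$.
For $i>1$, it consists of the last three sites of $T_{i-1}$.
The same holds with $B\cup C$ in place of $B$.
Hence $(*)$ gives
\begin{equation}\label{eq:tent}
f(B)=f(B\cup T),\qquad f(B\cup C)=f(B\cup T\cup C).
\end{equation}

Put $A=B\cup T$.
Then $A\cap F_2$ is the part of $F_2$ on one side of the line of $c_1$.
This line splits the box $\wt C$ into a box $C'$ on that side and a box $C''$ on the other side.
The set $A'=(A\setminus\wt C)\cup C'$ coincides with a half-plane on $\wt C\cup F_2$.
Applying $(*)$ to $C'$ and to $C''$ gives
\begin{equation}
f(A\setminus\wt C)=f(A')=f(A\cup\wt C).
\end{equation}
Since $f$ is increasing, $f(A)=f(A\cup C)$.
With \eqref{eq:tent}, this yields $f(B)=f(B\cup C)$, which is A1.
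\end{proof}

\subsection{Haag duality}
Call $A\subseteq\Z^2$ \emph{admissible} if every finite set lies in a box $C$ for which $A\cap F$ is a sector.
Coordinate half-planes and quadrants are admissible.
The following deduction is an instance of the principle established in \cite{LvL26,KO26}.
We give a direct proof for our class of regions.

\begin{theorem}\label{thm:D}
The state $\omega$ satisfies Haag duality for every admissible set.
If $\Lambda\subseteq\mathbb R^2$ is a cone with opening angle in $(0,2\pi)$, and $\Lambda^{(10)}$ is its $10$-neighborhood, then
\begin{equation}
\cM(\Lambda^c)'\subseteq\cM(\Lambda^{(10)}).
\end{equation}
\end{theorem}
\begin{proof}
Let $A$ be admissible and $x\in\cM(A^c)'$.
Choose $C$ as in the definition, and put $B=A\cap F$ and $W=C\cup F$.
The GNS space factors as $\cH_W\otimes\cH'$, and $\Omega\in\cH_W\otimes E$ for a finite-dimensional subspace $E\subseteq\cH'$.
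By A1, $I(C:E|B)=0$.
By the equality case of strong subadditivity \cite{HJPW04}, there is a unital completely positive map $\cR:\cB(\cH_B\otimes E)\to\fA_B$ such that
\begin{equation}
\langle\Omega,(c\otimes y)\Omega\rangle=\omega(c\,\cR(y)),\qquad c\in\fA_C,\ y\in\cB(\cH_B\otimes E).
\end{equation}
The operator $x$ acts trivially on $W\setminus A$.
Its compression to $\cH_W\otimes E$ therefore lies in $\fA_{A\cap C}\otimes\cB(\cH_B\otimes E)$.
Applying $\mathrm{id}\otimes\cR$ gives $x_C\in\fA_A$ with $\|x_C\|\le\|x\|$ and
\begin{equation}
\langle c\Omega,x_Cc'\Omega\rangle=\langle c\Omega,xc'\Omega\rangle,\qquad c,c'\in\fA_C .
\end{equation}
As $C$ exhausts $\Z^2$, $x_C$ converges weakly to $x$.
Hence $x\in\cM(A)$.

Given a cone $\Lambda$, take a rapidly growing sequence of boxes centered near its apex, with a fixed aspect ratio $1$, $2$ or $\frac12$.
For at least one of these ratios, neither boundary ray is parallel to a diagonal.
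For large boxes, the rays then cross $F$ far from the corners and from each other, with slope at most $2$ relative to the normal.
In each annulus, enlarge $\Lambda\cap F$ to the smallest sector containing it.
This produces an admissible set $A$ with $\Lambda\cap\Z^2\subseteq A\subseteq\Lambda^{(10)}$.
Thus $\cM(\Lambda^c)'\subseteq\cM(A^c)'=\cM(A)\subseteq\cM(\Lambda^{(10)})$.
\end{proof}

\section{Frustrated interactions with reflection positivity}\label{sec:frus}
In this section, we replace Proposition \ref{prop:reflect} by an argument about surface energy.

Let $\Gamma=\Z^n$ and $\Gamma_+=\{x_1\ge1\}$.
Assume that $\Theta$ is induced by one on-site antiunitary with square $\pm1$.
Let $\varPhi$ be RP, of finite range, and \emph{periodic}, that is, invariant under a finite-index group of translations.
We do not assume frustration-freeness.
A \emph{ground state} is a state with $\omega(a^\dagger[H,a])\ge0$ for all local $a$, where $[H,a]=\sum_X[\varPhi(X),a]$.
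We use two known results.
\begin{itemize}
\item For finite $\Lambda$, a ground state minimizes $\sum_{X\cap\Lambda\ne\emptyset}\varPhi(X)$ among states with the same restriction to $\Lambda^c$ \cite[Theorem 6.2.52]{BR97}.
\item For a density matrix $\rho_{BC}$ there is a channel $\cR$ from $B$ to $BC$ such that \emph{every} extension $\rho_{ABC}$ satisfies
\begin{equation}\label{eq:SFR}
\|\rho_{ABC}-\cR(\rho_{AB})\|_1\le2\sqrt{I(A:C|B)_\rho}\,.
\end{equation}
This is the trace-norm form of the main theorem of \cite{SFR16}.
In particular, $\cR(\rho_B)=\rho_{BC}$.
\end{itemize}

\subsection{Two energy inequalities}
The inequality in the first lemma is a form of Woronowicz's maximality of self-polar forms \cite{Wor74}.

\begin{lemma}\label{lem:max}
Let $\nu$ be a positive functional that agrees with $\wh\varphi$ on $\fA_+$ and on $\fA_-$.
Then $|\nu(\Theta(a)a)|\le\wh\varphi(\Theta(a)a)$ for all $a\in\fA_+$.
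Moreover, there is a unital subalgebra $N\subseteq pMp$ such that the following are equivalent:
\begin{enumerate}
\item[(i)] $\nu(\Theta(a)a)=\wh\varphi(\Theta(a)a)$;
\item[(ii)] $pap\in N$;
\item[(iii)] $\nu(\Theta(b)a)=\wh\varphi(\Theta(b)a)$ for all $b\in\fA_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\ge0$, the functional $JbJ\mapsto\nu(\Theta(b)a)$ is dominated by $\|a\|$ times the vector functional of $\xi$.
The commutant Radon--Nikodym theorem gives a unital completely positive map $T:\fA_+\to pMp$ with
\begin{equation}
\nu(\Theta(b)a)=\langle\xi,JbJ\,T(a)\xi\rangle=\langle\Delta^{1/4}pbp\,\xi,\Delta^{1/4}T(a)\xi\rangle .
\end{equation}
We have $\varphi\circ T=\varphi$, and $\varphi$ is faithful on $pMp$.
So $T$ extends normally to $M$, and $T(x)=T(pxp)$.

For $x\in pMp$, the Kadison--Schwarz inequality gives $\|T(x)\xi\|\le\|x\xi\|$.
Applied to $x^\dagger$, it gives $\|\Delta^{1/2}T(x)\xi\|\le\|\Delta^{1/2}x\xi\|$.
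Interpolating by the Heinz--Kato inequality \cite{Kat61}, we get $\|\Delta^{1/4}T(x)\xi\|\le\|\Delta^{1/4}x\xi\|$.
The claims now follow from the Cauchy--Schwarz inequality and its equality case, with $N$ the set of fixed points of $T$ in $pMp$.
This set is an algebra because $T$ has a faithful invariant state on $pMp$; see \cite[Lemma 3.7]{LZ25}.
\end{proof}

Fix a periodic ground state $\omega$.
A \emph{wall} is a state $\nu$ that is periodic along the hyperplane and, for some $w$, agrees with $\omega$ on $\{x_1\le-w\}$ and on $\{x_1>w\}$ separately.
Its \emph{surface energy} is
\begin{equation}
e(\nu)=\lim_{\ell\to\infty}\ell^{1-n}\sum_{X\subseteq\Z\times[1,\ell]^{n-1}}(\nu-\omega)(\varPhi(X)).
\end{equation}
The correlations between the two sides of a wall are arbitrary, so it is not evident that walls can be stacked.
We stack them approximately with recovery channels.
The choice of the set $Z$ below is in the spirit of the conditioning arguments of \cite{BH16}.

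\begin{proposition}\label{prop:wall}
Every wall satisfies $e(\nu)\ge0$.
\end{proposition}
\begin{proof}
Group sites into blocks along the first axis.
We may then assume that $\omega$ and $\varPhi$ are invariant under the shift by one layer, that each term lies in two consecutive layers, and that $\nu$ agrees with $\omega$ on the layers $\le0$ and on the layers $\ge2$.
Write $Y_I=I\times[1,\ell]^{n-1}$ and $v=\ell^{n-1}$.
Constants $c$ depend only on the blocked interaction.
Fix $0<\eta<1$.

For $m,k\ge1$, put
\begin{equation}
A=Y_{\{-k-m\}},\qquad B=Y_{(-k-m,-k]},\qquad C=Y_{(-k,m+2]}.
\end{equation}
Define $g(j)=v^{-1}S(Y_{\{0\}}|Y_{[1,j]})_\omega$ and $G_m(j)=v^{-1}I(Y_{(-j,0]}:Y_{[1,m+2]})_\nu$.
The chain rule gives
\begin{equation}
v^{-1}I(A:C|B)_\nu=\big(g(m)-g(m+k)\big)+\big(G_m(k+m+1)-G_m(k+m)\big).
\end{equation}
The functions $g$ and $G_m$ are monotone in $j$, and they are bounded uniformly in $j$ and $\ell$.
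Pass to a sequence $\ell\to\infty$ along which all their values converge.
Choosing first $m$ and then $k$ large, we obtain $I(A:C|B)_\nu\le\eta^2v$ for all large $\ell$ in this sequence.

Let $Z\subseteq A$ maximize $I(Z:C|B)_\nu-\eta|Z|$.
Comparison with $\emptyset$ and with $Z\cup A'$ gives
\begin{equation}\label{eq:pin}
|Z|\le\eta v,\qquad I(A':C|BZ)_\nu\le\eta|A'|\quad\text{for all }A'\subseteq A\setminus Z .
\end{equation}
Let $\cR$ be the channel from $BZ$ to $BZC$ given by \eqref{eq:SFR}, and put $\rho=\cR(\omega_{AB})$.
Since $\omega_{AB}=\nu_{AB}$, the state $\rho$ agrees with $\nu$ on $BZC$.
By \eqref{eq:SFR} and \eqref{eq:pin}, it differs from $\nu$ by at most $c\sqrt\eta$ on each term in $ABC$ that meets $A$.

Let $t=k+m+2$, and let a subscript $j$ denote the shift by $jt$ layers.
The last $m+1$ layers of $C$ are $A_1B_1$, and there $\rho$ agrees with $\omega$.
We can therefore apply $\cR_1,\dots,\cR_{r-1}$ in succession, and the input of $\cR_j$ on $A_jB_j$ is always exactly $\omega$.
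Let $\rho'$ be the final state.
On $A_jB_jC_j\setminus(Z_{j+1}B_{j+1})$ it agrees with the shifted state $\rho_j$, since later channels do not act there.

Let $\Lambda$ consist of the layers from $A_0$ to $A_r$.
Consider the terms whose lowest layer lies between $A_j$, inclusive, and $A_{j+1}$, exclusive.
At most $c\eta v$ of them meet $Z_{j+1}$, and at most $cv$ of them meet $A_j$.
On all the others, $\rho'$ agrees with the shifted wall $\nu_j$.
Hence
\begin{equation}
(\rho'-\omega)(H_\Lambda)\le rv\big(e(\nu)+o(1)+c\sqrt\eta\big)+cv,
\end{equation}
where $o(1)$ refers to $\ell\to\infty$.
On the other hand, comparing the ground state $\omega$ with $\rho'|_\Lambda\otimes\omega|_{\Lambda^c}$ gives
\begin{equation}
(\rho'-\omega)(H_\Lambda)\ge-c\,(v+rtv/\ell).
\end{equation}
Divide by $rv$, and let $r\to\infty$, then $\ell\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{Ground states are canonical purifications}
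Assume now that the periodic ground state $\omega$ is \emph{symmetric}, meaning $\omega=\overline{\omega\circ\Theta}$, and put $\varphi=\omega_+$.
We call the operators $O_j$ of the crossing terms \emph{couplings}.

\begin{lemma}\label{lem:ground}
We have $\omega(\Theta(O)O)=\wh\varphi(\Theta(O)O)$ for every coupling $O$, and $\wh\varphi$ is a ground state.
\end{lemma}
\begin{proof}
The state $\wh\varphi$ is a wall that agrees with $\omega$ on both halves.
Each coupling contributes $(\omega-\wh\varphi)(\Theta(O)O)$ to the energy difference, and this is nonpositive by Lemma \ref{lem:max}.
By periodicity and Proposition \ref{prop:wall}, every contribution vanishes.

For local $a$, let $\mathcal L(x)=a^\dagger xa-\frac12(a^\dagger ax+xa^\dagger a)$.
The local channel $e^{\epsilon\mathcal L}$ changes the energy of $\wh\varphi$ by $\epsilon\,\mathrm{Re}\,\wh\varphi(a^\dagger[H,a])+O(\epsilon^2)$.
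If this were negative, a sparse periodic array of such channels along the hyperplane would produce a wall of negative surface energy.
So $\mathrm{Re}\,\wh\varphi(a^\dagger[H,a])\ge0$.
Replacing $a$ by $a+\lambda$ with $\lambda\in\mathbb C$ shows that $\wh\varphi([H,a])=0$.
Applying this to $a^\dagger a$ shows that $\wh\varphi(a^\dagger[H,a])$ is real.
\end{proof}

\begin{lemma}\label{lem:support}
Every coupling commutes with the support $p$ of $\varphi$.
\end{lemma}
\begin{proof}
Put $q_\psi(O)=\wh\psi(\Theta(O)O)\ge0$, which is homogeneous in $\psi$.
Lemma \ref{lem:max}, applied to $\wh\psi_1+\wh\psi_2$, shows that $q_\psi(O)$ increases with $\psi$.
Let $\cE$ be a unital completely positive map on $\fA_+$.
The same lemma, applied to $\wh\psi\circ(\Theta\cE\Theta\otimes\cE)$, gives
\begin{equation}\label{eq:DP}
q_{\psi\circ\cE}(O)\ge q_\psi(O)\qquad\text{if }\cE(O)=O .
\end{equation}

Suppose that $z=(1-p)Op\ne0$ for a coupling $O$, and put $\zeta=zJzJ\xi\in\cP$.
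Then $\|\zeta\|=\|\Delta^{1/4}z^\dagger z\xi\|>0$.
The projection $JpJ\in M'$ fixes $\xi$ and annihilates $\zeta$.
So for $t>0$ the vector $\xi+t\zeta\in\cP$ represents $\varphi+t^2\psi_\zeta$, where $\psi_\zeta$ is the vector functional of $\zeta$ on $M$.
Since $\langle\zeta,OJOJ\xi\rangle=\|\zeta\|^2$,
\begin{equation}
q_{\varphi+t^2\psi_\zeta}(O)\ge q_\varphi(O)+2t\|\zeta\|^2 .
\end{equation}
The normal functional $\psi_\zeta$ is a norm limit of finite sums $\psi=\sum_i\varphi(a_i^\dagger\cdot a_i)$ with local $a_i$.
By \eqref{eq:PS}, replacing $\psi_\zeta$ by $\psi$ moves the representing vector by at most $t\|\psi-\psi_\zeta\|^{1/2}$.
We can thus fix $\psi$ so that $q_{\varphi+t^2\psi}(O)\ge q_\varphi(O)+t\|\zeta\|^2$ for small $t$.

Let $Y\subseteq\Gamma_+$ be a finite set supporting $O$ and the $a_i$, and let $E_Y$ be the normalized partial trace over $Y$.
For $x\ge0$ we have $x\le d^{2|Y|}E_Y(x)$, so $\psi\le\kappa\,\varphi\circ E_Y$ for some $\kappa>0$.
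The channel $\cE=(1-\epsilon)\mathrm{id}+\epsilon E_Y$ then satisfies $\varphi\circ\cE\ge(1-\epsilon)(\varphi+\epsilon\psi/\kappa)$.
Hence there is $c>0$ such that, for small $\epsilon$ and all couplings $O'$,
\begin{equation}\label{eq:gain}
q_{\varphi\circ\cE}(O)\ge q_\varphi(O)+c\sqrt\epsilon,\qquad q_{\varphi\circ\cE}(O')\ge(1-\epsilon)q_\varphi(O').
\end{equation}

Apply to $\varphi$ a periodic array of copies of $\cE$ along the hyperplane, so sparse that no term meets two copies of $Y$.
The canonical purification of the result is a wall.
Per cell of the array, the one-sided parts of the energy change by $O(\epsilon)$.
By \eqref{eq:DP} and \eqref{eq:gain}, the couplings lower the energy by at least $c\sqrt\epsilon-O(\epsilon)$.
Since $e(\wh\varphi)=0$, this contradicts Proposition \ref{prop:wall}.
\end{proof}

Let $H_+$ be the formal sum of the terms in $\Gamma_+$ and the operators $K$ of the crossing terms.
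Let $\fD$ be the smallest unital algebra of local operators that contains the couplings and is closed under $[H_+,\cdot\,]$.

\begin{theorem}\label{thm:E}
Every symmetric periodic ground state $\omega$ agrees with the ground state $\wh{\omega_+}$ on $\fA_-\otimes\fD$.
If the ground state is unique, or if $\fD$ is dense in $\fA_+$, then every periodic ground state satisfies Haag duality for $\Gamma_+$.
\end{theorem}
\begin{proof}
Let $\cN$ be the space of local $a\in\fA_+$ that satisfy conditions (i)--(iii) of Lemma \ref{lem:max} for $\nu=\omega$.
It contains $1$, and it contains the couplings by Lemma \ref{lem:ground}.
By (ii) and Lemma \ref{lem:support}, it is closed under left and right multiplication by couplings.

For $a\in\cN$ and local $b\in\fA_+$,
\begin{equation}
[H,\Theta(b)a]=\Theta([H_+,b])a+\Theta(b)[H_+,a]-\sum_O\big(\Theta(Ob)Oa-\Theta(bO)aO\big),
\end{equation}
where only finitely many summands are nonzero.
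Both ground states $\omega$ and $\wh\varphi$ vanish on the left side.
By (iii), they agree on the first term and on the sum.
So they agree on $\Theta(b)[H_+,a]$, and $[H_+,a]\in\cN$.

The local operators $y$ with $y\cN\subseteq\cN$ form a unital algebra containing the couplings.
It is closed under $[H_+,\cdot\,]$, because $[H_+,y]a=[H_+,ya]-y[H_+,a]$.
As $1\in\cN$, we conclude that $\fD\subseteq\cN$.
This is the first claim.

A unique ground state is periodic and symmetric, so it equals $\wh\varphi$ by Lemma \ref{lem:ground}.
Now let $\fD$ be dense, and let $\omega'$ be any periodic ground state.
By the first claim, $\omega=\frac12(\omega'+\overline{\omega'\circ\Theta})$ equals $\wh{\omega_+}$.
Since $\omega'\le2\omega$, the GNS representation of $\omega'$ is cut out of that of $\omega$ by a projection in $(M\vee M')'=M\cap M'$.
Cutting by a central projection preserves Haag duality.
\end{proof}

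\section{Examples}\label{sec:ex}
We show that Theorem \ref{thm:A} is sharp, and we list models that satisfy the hypotheses of the other theorems.

\subsection{A ladder with LTQO and two ground states}\label{sec:ladder}
Let $\Gamma_\pm$ be two copies of $\Z$ with a qubit at each site, and let $\Theta$ be induced by complex conjugation.
Take the terms
\begin{equation}
1-\Theta(\sigma^z_k)\sigma^z_k,\qquad1-\Theta(\sigma^x_k\sigma^x_{k+1})\sigma^x_k\sigma^x_{k+1},\qquad k\in\Z .
\end{equation}
If $\omega$ vanishes on them, then $\omega_+$ is invariant under conjugation by $\sigma^z_k$ and by $\sigma^x_k\sigma^x_{k+1}$.
Every nontrivial finite Pauli string anticommutes with one of these operators.
So $\omega_+$ is the trace, and LTQO holds on $\Gamma_+$.

However, $\cG$ contains two products of Bell pairs, one with $\Theta(\sigma^x_k)\sigma^x_k=1$ for all $k$ and one with $\Theta(\sigma^x_k)\sigma^x_k=-1$ for all $k$.
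By the proof of Theorem \ref{thm:A}, their average violates Haag duality.
Here $p=1$, and $\fB''$ is the fixed-point algebra of the outer automorphism $\bigotimes_k\mathrm{Ad}\,\sigma^z_k$, a subfactor of index $2$.
Thus LTQO and factoriality of the boundary algebra together imply neither uniqueness nor Haag duality for all zero-energy states.

\subsection{Fully reflection positive models}
Place qubits on $\Z^2$ and color the unit squares like a chessboard.
The toric code has the terms $1-\prod\sigma^x$ on black squares and $1-\prod\sigma^z$ on white squares.
Each lattice reflection preserves the coloring, and each crossing term has the form $1-\Theta(O)O$.
So the model is fully RP.
The same holds for the checkerboard fracton model on $\Z^3$, which has both kinds of terms on every black unit cube.

For a noncommuting example, let $T^{(1)},\dots,T^{(n)}$ be noncommuting real symmetric matrices with a common eigenvector.
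The terms $(T^{(i)}_v-T^{(i)}_{v+e_i})^2$ define a fully RP frustration-free interaction.

\subsection{The Heisenberg and Ising models}
\begin{corollary}\label{cor:heis}
On $\Z^n$, consider the antiferromagnet $\sum_{\langle u,v\rangle}\mathbf S_u\cdot\mathbf S_v$ of any spin, or the Ising model $-\sum_{\langle u,v\rangle}\sigma^z_u\sigma^z_v-\lambda\sum_v\sigma^x_v$ with $\lambda\ne0$.
Every periodic ground state satisfies Haag duality for every coordinate half-space.
\end{corollary}
\begin{proof}
For the antiferromagnet, time reversal gives $\Theta(\mathbf S_v)=-\mathbf S_{\theta v}$.
The interaction is then RP, and the couplings are the spin components in the first layer.
They generate all local operators of that layer.
Suppose that $\fD$ contains the local operators of the first $k$ layers, and let $v$ lie in layer $k$.
For $a\in\fA_{\{v\}}$, the commutator $[H_+,a]$ equals $[\mathbf S_v,a]\cdot\mathbf S_{v+e_1}$ up to an element of $\fD$.
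Multiplying on both sides by elements of $\fA_{\{v\}}$ and summing isolates the components of $\mathbf S_{v+e_1}$.
By induction, $\fD$ is dense.

For the Ising model we use complex conjugation, and the couplings are the $\sigma^z_v$ in the first layer.
Since $[H_+,\sigma^z_v]$ is a nonzero multiple of $\sigma^y_v$, the algebra $\fD$ contains $\fA_{\{v\}}$ whenever it contains $\sigma^z_v$.
The same induction applies.
In both cases Theorem \ref{thm:E} gives the claim.
\end{proof}

\end{document}
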